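# A short proof that the TASEP speed process converges to the stationary horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Busani, Seppäläinen and Sorensen proved that the rescaled TASEP speed process converges to the stationary horizon in the Skorokhod space $D(\mathbb R,C(\mathbb R))$. Most of their proof is a tightness estimate for a four-class queueing system. We replace that estimate by inclusion–exclusion and the gambler's ruin formula, and obtain a short proof of the full theorem. A separate last section extends the argument to ASEP.

## 1. Introduction

### The theorem

In the multi-type TASEP each site of $\mathbb Z$ carries a label, and each adjacent pair of labels is sorted into decreasing order at rate 1. Start with label $i$ at site $i$, and let $X_i(t)$ be its position at time $t$. The almost sure limits $U_i=\lim_{t\to\infty}X_i(t)/t$ form the *TASEP speed process* [AAV].

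Put $V_i=(1+U_i)/2$. For $\rho\in\mathbb R$, let $h_\rho$ be the continuous function with $h_\rho(0)=0$ whose slope on $[i,i+1]$ is $+1$ if $V_i\le\rho$ and $-1$ otherwise. Fix $v\in(-1,1)$ and set
$$
\kappa=\frac2{1-v^2},\qquad \rho_N(\mu)=\frac{1+v}2+\frac{\mu}{\kappa\sqrt N},\qquad
H^N_\mu(x)=\frac{h_{\rho_N(\mu)}(\kappa Nx)-v\kappa Nx}{\sqrt N}. \tag{1}
$$
This is the process $H^{v,N}$ of [BSS1]. The space $C(\mathbb R)$ carries the topology of locally uniform convergence.

For continuous functions vanishing at $0$, define
$$
\Phi(f,g)(y)=f(y)+\sup_{x\le y}(g-f)(x)-\sup_{x\le0}(g-f)(x) \tag{2}
$$
whenever the suprema are finite. Set $\Phi(f_1)=f_1$ and $\Phi(f_1,\dots,f_j)=\Phi(f_1,\Phi(f_2,\dots,f_j))$.

The *stationary horizon* [Bus, SS] is the process $G$ with paths in $D(\mathbb R,C(\mathbb R))$ such that, for $\mu_1<\dots<\mu_k$,
$$
(G_{\mu_j})_{j\le k}\overset d=\big(\Phi(B_1,\dots,B_j)\big)_{j\le k}. \tag{3}
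$$
Here the $B_j$ are independent two-sided Brownian motions with drift $2\mu_j$ and variance $2$ per unit length. We use nothing about $G$ beyond this definition.

**Theorem 1** ([BSS1, Theorem 2.5]). *For every $v\in(-1,1)$, $H^N\Rightarrow G$ in $D(\mathbb R,C(\mathbb R))$ with the Skorokhod $J_1$ topology.*

### Previous work

The only proof of Theorem 1 that we know is the original one. Its main difficulty is to show that two jumps of $\mu\mapsto H^N_\mu$, seen in a bounded spatial window, are rarely close together. For this, [BSS1, Section 5 and Appendix B] studies the four-class stationary measure. The tandem queues are rearranged using dual service processes and interchangeability. Three queue lengths are shown to be independent by a joint Burke property, and three auxiliary walks are dominated pathwise and then controlled by concentration inequalities.

Aggarwal, Corwin and Hegde [ACH] later proved finite-dimensional convergence for ASEP, using convergence to the directed landscape and a criterion from [BSS2]. That route does not give tightness in $D(\mathbb R,C(\mathbb R))$. Convergence in this space for ASEP is posed as an open problem in the introduction of [BSS2].

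### What is new

The main new step is Lemma 3, which shows that **two classes suffice for tightness**. Consider the events that some $V_i$ in a window lies in $(\alpha,\beta]$, and that some $V_i$ in the window lies in $(\beta,\gamma]$. Their union is an event of the same kind. So the probability of their intersection is determined by three two-class probabilities, and one monotonicity step makes the resulting expression factorise. None of the tandem-queue analysis above is needed, nor is a separate stochastic continuity estimate.

For finite-dimensional convergence we use the Ferrari–Martin queues, as [BSS1] does, with two shortcuts. Applying the queues to holes produces exactly the map in (3), so the reflection symmetry of $G$ is not needed. The gambler's ruin formula also replaces the heavy-traffic lemmas of [BSS1, Appendix A].

Sections 2–4 contain the whole proof of Theorem 1. Section 5, which is not needed for it, treats ASEP.

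### Results used

Besides Donsker's theorem, Skorokhod's representation and Doob's inequality, we use three published results. The first two are also the starting point of [BSS1]. The third is a textbook criterion.

**(A)** [AAV, Theorem 1.5]. The law of $V$ is translation-ergodic, has uniform marginals on $[0,1]$, and is stationary for the multi-type TASEP.

For arrivals $a$ and services $s$ in $\{0,1\}^{\mathbb Z}$, define the queue length just before time $i$ and the departures by
$$
Q_i=\sup_{l\le i}\sum_{l\le t<i}(a_t-s_t),\qquad \mathsf D_s(a)_i=s_i\,\mathbf 1\{Q_i+a_i>0\}.
$$

**(B)** [FM, Theorem 2.1]; for uniqueness see [AAV, Theorem 2.1]. Consider labels $c_i\in\{1,\dots,k+1\}$, with adjacent pairs sorted into *increasing* order at rate 1. For $0<\lambda_1<\dots<\lambda_k<1$ there is a unique translation-ergodic stationary law with $\mathbb P(c_0\le j)=\lambda_j$. Under this law,
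$$
\big(\mathbf 1\{c\le j\}\big)_{j\le k}\overset d=\big(\mathsf D_{x^k}\circ\dots\circ \mathsf D_{x^{j+1}}(x^j)\big)_{j\le k},
$$
where the $x^j$ are independent i.i.d. Bernoulli$(\lambda_j)$ sequences. All the queues are almost surely finite.

Ferrari and Martin state this with priority queues. By their definitions (2.7) and (2.9), each server acts on the customers of class at most $j$ as the map $\mathsf D$, which gives the form above.

**(C)** Chentsov's criterion [EK, Chapter 3, Theorems 8.8 and 7.8]. Let $\xi^N,\xi$ be càdlàg processes on $[0,\infty)$ with values in a complete separable metric space with metric $d\le1$. Suppose that the finite-dimensional distributions of $\xi^N$ converge to those of $\xi$, that $\sup_N\mathbb E\,d(\xi^N_0,\xi^N_t)\to0$ as $t\downarrow0$, and that
$$
\mathbb E\big[d(\xi^N_{t-u},\xi^N_t)\wedge d(\xi^N_t,\xi^N_{t+u})\big]\le Cu^2\qquad\text{for all $N$ and } 0\le u\le t .
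$$
Then $\xi^N\Rightarrow\xi$ in the $J_1$ topology.

## 2. An exact discrete version of (3)

Let $W_\rho$, $\rho\in(0,1)$, denote independent two-sided, linearly interpolated random walks with $W_\rho(0)=0$. The steps of $W_\rho$ are $+1$ with probability $\rho$ and $-1$ otherwise.

**Lemma 2.** *For $0<\rho_1<\dots<\rho_k<1$,*
$$
(h_{\rho_j})_{j\le k}\overset d=\big(\Phi(W_{\rho_1},\dots,W_{\rho_j})\big)_{j\le k}.
$$

*Proof.* The label $c_i=1+\#\{j:V_i\le\rho_j\}$ is a nonincreasing function of $V_i$. By (A), the law of $c$ is therefore ergodic and stationary for the dynamics in (B). Also $V_i>\rho_j$ exactly when $c_i\le k+1-j$. So (B) gives
$$
\big(\mathbf 1\{V>\rho_j\}\big)_{j\le k}\overset d=\big(\mathsf D_{y^1}\circ\dots\circ \mathsf D_{y^{j-1}}(y^j)\big)_{j\le k}, \tag{4}
$$
where the $y^j=x^{k+1-j}$ are independent Bernoulli$(1-\rho_j)$ sequences.

For $a\in\{0,1\}^{\mathbb Z}$, let $\hat a$ be the path through the origin with slope $1-2a_i$ on $[i,i+1]$. This operation sends $\mathbf 1\{V>\rho\}$ to $h_\rho$, and $y^j$ to a copy of $W_{\rho_j}$. It remains to check that
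$$
\widehat{\mathsf D_s(a)}=\Phi(\hat s,\hat a). \tag{5}
$$

The path $Z=(\hat a-\hat s)/2$ has slopes $s_i-a_i$. Its running supremum $Z^*(y)=\sup_{x\le y}Z(x)$ therefore satisfies $Z^*(i)-Z(i)=Q_i$. On $[i,i+1]$, the slope of $Z^*$ is $1$ if $Q_i=0$, $a_i=0$ and $s_i=1$, and is $0$ otherwise. In other words, it equals $s_i-\mathsf D_s(a)_i$. Hence $\Phi(\hat s,\hat a)=\hat s+2Z^*-2Z^*(0)$ has slope $1-2\mathsf D_s(a)_i$, which is (5). ∎

For $0<\alpha<\beta<1$, put $Z_{\alpha\beta}=(W_\beta-W_\alpha)/2$. Each step of this walk is a Bernoulli$(\beta)$ variable minus an independent Bernoulli$(\alpha)$ variable. Read backwards from $0$, the walk moves up with probability $\alpha(1-\beta)$ and down with probability $\beta(1-\alpha)$. By gambler's ruin, $Q=\sup_{x\le0}Z_{\alpha\beta}(x)$ satisfies
$$
\mathbb P(Q\ge l)=r_{\alpha\beta}^{\,l}\quad(l=0,1,\dots),\qquad
r_{\alpha\beta}=\frac{\alpha/(1-\alpha)}{\beta/(1-\beta)}=1-\frac{\beta-\alpha}{\beta(1-\alpha)}. \tag{6}
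$$
In particular, $\mathbb EQ\le1/(\beta-\alpha)$.

## 3. The two-interval estimate

Fix a set $I$ of $n$ consecutive sites. Let $A_{\alpha\beta}$ be the event that $V_i\in(\alpha,\beta]$ for some $i\in I$.

**Lemma 3.** *If $0<\varepsilon\le\alpha<\beta<\gamma\le1-\varepsilon$ and $\delta=\gamma-\alpha$, then*
$$
\mathbb P(A_{\alpha\beta}\cap A_{\beta\gamma})\le\varepsilon^{-4}\,(n\delta^2+n^2\delta^4).
$$

*Proof.* By translation invariance, take $I=\{0,\dots,n-1\}$. Put $M_{\alpha\beta}=\max_{0\le i\le n}Z_{\alpha\beta}(i)$, which is independent of $Q$. The number of $i\in I$ with $V_i\in(\alpha,\beta]$ is $(h_\beta(n)-h_\alpha(n))/2$. By Lemma 2 with $k=2$, this number has the law of $(M_{\alpha\beta}-Q)^+$. So (6) gives
$$
\mathbb P(A_{\alpha\beta}^c)=\mathbb P(Q\ge M_{\alpha\beta})=\mathbb E\big[r_{\alpha\beta}^{\,M_{\alpha\beta}}\big]. \tag{7}
$$

Write $r=r_{\alpha\beta}$, $r'=r_{\beta\gamma}$ and $M=M_{\alpha\gamma}$. By (6), $r_{\alpha\gamma}=rr'$. The steps of $Z_{\alpha\gamma}$ stochastically dominate those of $Z_{\alpha\beta}$ and those of $Z_{\beta\gamma}$. Hence $M$ stochastically dominates both $M_{\alpha\beta}$ and $M_{\beta\gamma}$. Since $A_{\alpha\beta}\cup A_{\beta\gamma}=A_{\alpha\gamma}$, we obtain
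$$
\begin{aligned}
\mathbb P(A_{\alpha\beta}\cap A_{\beta\gamma})
&=1-\mathbb P(A^c_{\alpha\beta})-\mathbb P(A^c_{\beta\gamma})+\mathbb P(A^c_{\alpha\gamma})\\
&\le\mathbb E\big[1-r^M-(r')^M+(rr')^M\big]\\
&=\mathbb E\big[(1-r^M)(1-(r')^M)\big]\\
&\le(1-r)(1-r')\,\mathbb E[M^2].
\end{aligned}
$$

By (6), $(1-r)(1-r')\le\varepsilon^{-4}\delta^2/4$. The steps of $Z_{\alpha\gamma}$ have mean $\delta$ and variance at most $1/2$, so Doob's inequality gives
$$
\mathbb E[M^2]\le2n^2\delta^2+2\,\mathbb E\max_{0\le i\le n}\big(Z_{\alpha\gamma}(i)-i\delta\big)^2\le2n^2\delta^2+4n .
$$
Multiplying the two bounds proves the lemma. ∎

The comparison of $Q$ with a running maximum in (7) also appears in [BSS1, Lemma 5.5], as an upper bound for the probability of one jump. Keeping it as an identity is what allows the cancellation above.

## 4. Proof of Theorem 1

### Step 1: finite-dimensional distributions

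Fix $\mu_1<\dots<\mu_k$ and take $N$ large. Let $f^N_j$ be the walk $W_{\rho_N(\mu_j)}$, rescaled as in (1). The map $\Phi$ commutes with this rescaling, so Lemma 2 gives
$$
(H^N_{\mu_j})_{j\le k}\overset d=\big(\Phi(f^N_1,\dots,f^N_j)\big)_{j\le k}. \tag{8}
$$
The steps of $W_{\rho_N(\mu_j)}$ have mean $v+2\mu_j/(\kappa\sqrt N)$, and their variance tends to $1-v^2=2/\kappa$. By Donsker's theorem for triangular arrays, $(f^N_j)_j\Rightarrow(B_j)_j$. By Skorokhod's representation we may assume that this convergence is almost sure.

We show by induction on $k$ that
$$
\Phi(f^N_1,\dots,f^N_k)\to\Phi(B_1,\dots,B_k)\quad\text{in probability in }C(\mathbb R).
$$
Applied to each coordinate of (8), this gives convergence to the law (3).

The case $k=1$ is immediate. For $k\ge2$, the induction hypothesis says that $g^N=\Phi(f^N_2,\dots,f^N_k)$ converges in probability to $g=\Phi(B_2,\dots,B_k)$. By Lemma 2, $g^N$ has the law of $f^N_k$, and it is independent of $f^N_1$. Thus, with $\alpha=\rho_N(\mu_1)$ and $\beta=\rho_N(\mu_k)$,
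$$
Y^N:=g^N-f^N_1\overset d=2N^{-1/2}Z_{\alpha\beta}(\kappa N\,\cdot).
$$
Its limit $Y=g-B_1$ is a Brownian motion with positive drift.

It remains to truncate the suprema in (2). Fix $m>0$, take $L>m$, and put $L_N=\lfloor\kappa NL\rfloor/(\kappa N)$. Then
$$
\sup_{x\le-L}Y^N(x)\le\sup_{x\le-L_N}Y^N(x)=Y^N(-L_N)+R,\qquad R\overset d=2N^{-1/2}Q .
$$
By (6), $\mathbb ER\le2\kappa/(\mu_k-\mu_1)$, uniformly in $N$ and $L$. Moreover, $Y^N(-L_N)\to Y(-L)$ in probability, and $Y(x)\to-\infty$ almost surely as $x\to-\infty$. Hence the event
$$
\Big\{\sup_{x\le-L}Y^N(x)\le Y^N(-m)\Big\}\cap\Big\{\sup_{x\le-L}Y(x)\le Y(-m)\Big\}
$$
has probability tending to $1$ as $N\to\infty$ and then $L\to\infty$. On this event, for $|y|\le m$, the suprema in (2) may be restricted to $x\ge-L$. Therefore
$$
\sup_{[-m,m]}\big|\Phi(f^N_1,g^N)-\Phi(B_1,g)\big|\le\sup_{[-m,m]}|f^N_1-B_1|+2\sup_{[-L,m]}|Y^N-Y| .
$$
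For fixed $L$, the right side tends to $0$ in probability. This completes the induction.

### Step 2: convergence in the Skorokhod space

Give $C(\mathbb R)$ the complete separable metric
$$
d(f,g)=\sum_{m\ge1}2^{-m}\Big(1\wedge\sup_{[-m,m]}|f-g|\Big).
$$
Fix $T>0$ and put $\varepsilon=(1-|v|)/4$. Take $N$ so large that $\rho_N([-T,T])\subset[\varepsilon,1-\varepsilon]$.

Let $-T\le\mu_1<\mu_2<\mu_3\le T$. Let $F_m$ be the event that the restriction of $H^N_{\mu_2}$ to $[-m,m]$ differs from those of both $H^N_{\mu_1}$ and $H^N_{\mu_3}$. These restrictions depend on $n=2\lceil\kappa Nm\rceil\le3\kappa Nm$ consecutive sites. Lemma 3 with $\delta=(\mu_3-\mu_1)/(\kappa\sqrt N)$ gives
$$
\mathbb P(F_m)\le Cm^2(\mu_3-\mu_1)^2,\qquad C=C(v,T).
$$
The events $F_m$ increase with $m$. If $F_m$ fails, then one of the two distances below is at most $2^{-m}$. Consequently
$$
\mathbb E\big[d(H^N_{\mu_1},H^N_{\mu_2})\wedge d(H^N_{\mu_2},H^N_{\mu_3})\big]\le\sum_{m\ge1}2^{-m}\,\mathbb P(F_m)\le6C(\mu_3-\mu_1)^2. \tag{9}
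$$

Let $\tau(\mu)=(-T)\vee(\mu\wedge T)$, and put $\xi^N_t=H^N_{\tau(t-T-1)}$ and $\xi_t=G_{\tau(t-T-1)}$ for $t\ge0$. These processes are constant on $[0,1]$. Since $\tau$ is nondecreasing and 1-Lipschitz, Step 1 and (9) verify the other hypotheses of (C). So $\xi^N\Rightarrow\xi$. Shifting time back and extending the paths as constants to the left gives
$$
H^N_{\tau(\cdot)}\Rightarrow G_{\tau(\cdot)}\quad\text{in }D(\mathbb R,C(\mathbb R)).
$$

In the usual metric on this space, the two-sided version of the metric in [EK, Section 3.5], paths that agree on $[-T,T]$ are within distance $e^{-T}$. Letting $T\to\infty$ gives $H^N\Rightarrow G$. ∎

## 5. Extension to ASEP

Fix $q\in(0,1)$. In ASEP, adjacent labels in increasing order swap at rate $1$, and those in decreasing order swap at rate $q$. The speeds $U_i=\lim_{t\to\infty}X_i(t)/((1-q)t)$ exist almost surely [ACG], and (A) then holds for ASEP by [AAV, Theorem 1.11]. Define $H^N$ by (1).

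**Theorem 4.** *For ASEP with any $q\in(0,1)$ and any $v\in(-1,1)$, $H^N\Rightarrow G$ in $D(\mathbb R,C(\mathbb R))$.*

We use Martin's extension of (B) to ASEP [Mar, Section 3]. It replaces $\mathsf D_s(a)$ by the departures $\tilde{\mathsf D}_s(a)$ of the following randomised queue, run in equilibrium.

- If $s_i=0$, nobody departs.
- If $s_i=a_i=1$, one customer departs.
- If $s_i=1$, $a_i=0$ and $l$ customers are waiting, the service is unused with probability $q^l$. Otherwise one customer departs.

In Martin's priority queue, a service is offered to the customers in order of class. Each rejects it with probability $q$, except that a customer who has just arrived never rejects. Thus, at each server, the customers of class at most $j$ form the queue just described. Different servers use independent coins. It follows as before that (4) holds with $\tilde{\mathsf D}$ in place of $\mathsf D$.

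*Proof of Theorem 4.* Step 2 used only finite-dimensional convergence and Lemma 3. We prove both for ASEP, with a constant in Lemma 3 depending on $q$ and $\varepsilon$.

Let $s$ and $a$ be independent Bernoulli sequences with densities $1-\alpha>1-\beta$. By (4) with $k=1$ and $k=2$, $\tilde{\mathsf D}_s(a)$ has the law of $a$. The queue length $\tilde Q_i$ is a birth-and-death chain. From state $l$ it moves up with probability $\alpha(1-\beta)$ and down with probability $\beta(1-\alpha)(1-q^l)$. Write $r_{\alpha\beta}=r=e^{-t}$. By detailed balance and Euler's identity, the stationary law is
$$
\pi_t(l)=\frac{\varphi(t)\,e^{-tl}}{\prod_{j=1}^l(1-q^j)},\qquad \varphi(t)=\prod_{j\ge0}(1-e^{-t}q^j). \tag{10}
$$

*Finite-dimensional distributions.* Since $\tilde Q\ge0$ and $\tilde Q_{i+1}-\tilde Q_i\ge a_i-s_i$, we have $\tilde Q_i\ge Q_i$. By (10), $\mathbb E\tilde Q_i=\varphi'(t)/\varphi(t)$. By (6), $\mathbb EQ_i=r/(1-r)$. Hence
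$$
\mathbb E|\tilde Q_i-Q_i|=\sum_{j\ge1}\frac{rq^j}{1-rq^j}\le\frac q{(1-q)^2}.
$$
At an integer $i$, the path associated with $\tilde{\mathsf D}_s(a)$ equals $\hat a(i)+2(\tilde Q_i-\tilde Q_0)$. The same formula holds for $\mathsf D_s(a)$ with $Q$ in place of $\tilde Q$. By (5), the first path therefore differs from $\Phi(\hat s,\hat a)$ by at most $4q/(1-q)^2$ in mean at every point.

Now take $\alpha=\rho_N(\mu_1)$ and $\beta=\rho_N(\mu_k)$, and rescale as in (1). Both paths have the law of $f_k^N$, so both are tight in $C(\mathbb R)$. Their difference tends to $0$ in probability at each point, and hence in $C(\mathbb R)$. Thus, in each step of the induction in Step 1, the output differs from $\Phi(f_1^N,g^N)$ by a term that vanishes in probability. The input $g^N$ still has the law of $f^N_k$ and is still independent of $f^N_1$. The same induction therefore applies.

*The two-interval estimate.* Let $w_{\alpha\beta}(l)$ be the probability that the queue, started with $l$ customers, has an unused service within $n$ steps. By (4),
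$$
\mathbb P(A_{\alpha\beta})=\sum_{l\ge0}\pi_t(l)\,w_{\alpha\beta}(l).
$$
Until the first unused service, the queue length is $l-Z(i)$, where $Z=Z_{\alpha\beta}$. So, with independent uniform variables $\theta_i$ on $[0,1]$,
$$
w_{\alpha\beta}(l)=\mathbb P\big(Z(i+1)-Z(i)=1\text{ and }\theta_i\le q^{\,l-Z(i)}\text{ for some }0\le i<n\big).
$$
This event is increasing in the steps of $Z$. (A related monotonicity is used in [Mar, Section 6].) With $M=M_{\alpha\gamma}$, we get
$$
\max\{w_{\alpha\beta}(l),w_{\beta\gamma}(l)\}\le w_{\alpha\gamma}(l)\le\mathbb E\big[1\wedge nq^{\,l-M}\big]. \tag{11}
$$
Write $r_{\beta\gamma}=e^{-u}$, so that $r_{\alpha\gamma}=e^{-(t+u)}$. Inclusion–exclusion and (11) give
$$
\mathbb P(A_{\alpha\beta}\cap A_{\beta\gamma})\le\sum_{l\ge0}w_{\alpha\gamma}(l)\,\big[\pi_t(l)+\pi_u(l)-\pi_{t+u}(l)\big].
$$

On $[0,\infty)$ the function $\varphi$ is nonnegative. Its first two derivatives are bounded there, because it is an entire function of $e^{-t}$. Hence, for $z\ge0$,
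$$
-\partial_z^2\pi_z(l)=\frac{\big(-\varphi''(z)+2l\varphi'(z)-l^2\varphi(z)\big)e^{-zl}}{\prod_{j=1}^l(1-q^j)}\le C_q(1+l).
$$
Formula (10) gives $\pi_0(l)=0$. Integrating the last bound at $z=x+y$ over $(x,y)\in[0,t]\times[0,u]$ therefore shows that the square bracket is at most $C_q\,tu\,(1+l)$. By (11),
$$
\mathbb P(A_{\alpha\beta}\cap A_{\beta\gamma})\le C_q\,tu\;\mathbb E\sum_{l\ge0}(1+l)\big(1\wedge nq^{\,l-M}\big)\le C_q'\,tu\;\mathbb E\big[(1+M+\log n)^2\big].
$$
Finally, $t+u=\int_\alpha^\gamma\frac{d\rho}{\rho(1-\rho)}\le\delta/\varepsilon^2$ and $\mathbb E[M^2]\le2n^2\delta^2+4n$. So the right side is at most $C(q,\varepsilon)(n\delta^2+n^2\delta^4)$, as required. ∎
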